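\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\title{\Large{\textbf{Simplicial and cubical polytopes with faces of intermediate dimension tangent to a sphere}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
We study convex $d$-polytopes whose $k$-dimensional faces are all tangent to a sphere. The problem of Steiner and Schulte asks which combinatorial types can be realised in this way. For $1 \leq k \leq d-4$, we solve it for simplicial polytopes and for cubical polytopes. The simplicial types are the simplices, the bipyramids over simplices, the cross-polytopes and five exceptional polytopes, which come from the $600$-cell and from the Gosset polytopes. The cubical types are the rows of cubes. For every other value of $k$ there are infinitely many simplicial types. The classification rests on a rigidity theorem: for $1 \leq k \leq d-2$, an arbitrary combinatorial type has at most one such realisation up to M\"obius transformations.
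\end{abstract}

\newpage

\section{Introduction}\label{section: introduction}

Steiner \cite{Steiner} asked which convex polyhedra can be realised with their vertices on a sphere, or with their faces tangent to a sphere. Steinitz \cite{Steinitz} found the first polyhedra that cannot, and a characterisation was given by Hodgson, Rivin and Smith \cite{HRS}. Edges behave differently. By the Koebe--Andreev--Thurston theorem, every convex polyhedron can be realised with its edges tangent to a sphere, and the realisation is unique up to M\"obius transformations \cite{BS, Springborn}.

Schulte \cite{Schulte} extended Steiner's problem to all dimensions. A $d$-polytope is called $k$-scribable if it has a realisation with all $k$-faces tangent to a sphere. Schulte showed that non-scribable polytopes exist for all $d \geq 4$ and all $k$. The problem of determining the scribable ones has remained open, even among simplicial polytopes. Eppstein, Kuperberg and Ziegler \cite{EKZ} glued regular polytopes in hyperbolic space to obtain infinitely many $1$-scribable simplicial $4$-polytopes, and they showed that a stacked $4$-polytope with more than six vertices is never $1$-scribable. Their constructions were carried to higher dimensions by Paffenholz and Ziegler \cite{PZ}. Chen and Padrol \cite{CP} treated two families of simplicial polytopes for all $k$. They showed that stacked polytopes are always $(d-2)$-scribable and $(d-1)$-scribable but need not be $k$-scribable for smaller $k$, and that cyclic polytopes of dimension $d \geq 4$ with sufficiently many vertices are not $k$-scribable for any $k \geq 1$.

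In this paper we determine all $k$-scribable simplicial $d$-polytopes for $1 \leq k \leq d-4$. In particular, this covers edge-tangent simplicial polytopes in every dimension $d \geq 5$. It is shown in Section~\ref{subsection: simplicial} that there are three of them for each pair $(d,k)$, together with five exceptional polytopes in dimensions $5$ to $8$. Polarity gives the corresponding list of simple polytopes for $3 \leq k \leq d-2$. The cubical polytopes are classified in Section~\ref{subsection: cubical}. We do not classify the simplicial polytopes for the four remaining values $k = 0, d-3, d-2, d-1$. As explained in Section~\ref{subsection: infinite}, these are exactly the values for which the list is infinite.

The main tool is Theorem~\ref{thm: rigidity}, which extends the uniqueness part of the Koebe--Andreev--Thurston theorem to all $1 \leq k \leq d-2$. For edge-tangent simplices this is \cite[Lemma 7]{EKZ}. For $k=1$ the statement appears in the work of Ram\'irez Alfons\'in and Rasskin \cite{RR}, where it is deduced from Mostow rigidity on the grounds that the intersection of the polytope with its polar is right-angled. That argument applies for $d=3$. For $d \geq 4$, however, the intersection inherits the hyperbolic dihedral angles of the polytope. These equal $3\pi/5$ for the $600$-cell \cite{EKZ}, so the intersection need not be the fundamental domain of a reflection group. Our proof uses Cauchy's method instead, as Rivin \cite{Rivin} did for ideal polyhedra. We apply it to the Euclidean links of the points of tangency, which were used in \cite{EKZ} to compute dihedral angles.

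\section{Preliminaries}\label{section: preliminaries}

This section fixes the notation and collects the classical theorems that we need. The description of scribed polytopes by cones can also be found in \cite{CP}.

The space $\R^{d,1}$ carries the product $\ip{x}{y} = x_1y_1 + \ldots + x_dy_d - x_0y_0$. A null or timelike vector is \emph{future-directed} if $x_0>0$. By a \emph{$d$-polytope} we mean a pointed polyhedral cone of dimension $d+1$, and by a \emph{$j$-face} we mean a face of linear dimension $j+1$. Facets and ridges are the $(d-1)$-faces and the $(d-2)$-faces. A convex polytope in $\R^d$ is identified with the cone over its copy in the hyperplane $x_0 = 1$. Then the unit sphere consists of the future-directed null rays, and its interior is the hyperbolic space $\Hyp^d$. \emph{M\"obius transformations} are the linear isometries that preserve the future light cone. Polytopes that are related by such an isometry are called \emph{congruent}.

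\begin{defn}\label{defn: scribed}
A polytope $P$ is \emph{$k$-scribed} if every $k$-face $F$ contains a future-directed null vector $t_F$ that is orthogonal to $F$. A polytope is \emph{$k$-scribable} if it is combinatorially equivalent to a $k$-scribed polytope.
\end{defn}

For a polytope in $\R^d$, this says that every $k$-face contains a point of the unit sphere and lies in the tangent hyperplane at that point.

\begin{lem}\label{lem: basic}
Let $P$ be a $k$-scribed $d$-polytope with $1 \leq k \leq d-2$.
\begin{enumerate}[label=(\roman*)]
\item The vector $t_F$ lies in the relative interior of $F$, and $\ip{t_F}{x}<0$ for all $x \in P \setminus F$.
\item $P$ is congruent to a bounded polytope in $\R^d$.
\item The polar $P^\ast = \{y : \ip{x}{y} \leq 0 \text{ for all } x \in P\}$ is $(d-1-k)$-scribed.
\item Every face of dimension greater than $k$ spans a Lorentzian subspace, in which it is $k$-scribed.
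\item Every $j$-face $G$ with $j<k$ spans a positive definite subspace. The face figure $P/G$, realised as the orthogonal projection of $P$ to $G^\perp$, is $(k-j-1)$-scribed.
\end{enumerate}
\end{lem}

\begin{proof}
Two future-directed null vectors have a negative product unless they are proportional. Suppose that $t_F$ lies in a $(k-1)$-face $G$. For any $k$-face $F' \supset G$ we have $\ip{t_F}{t_{F'}}=0$, so $t_F$ is proportional to $t_{F'}$ and orthogonal to $F'$. This is impossible because these faces $F'$ span $\R^{d,1}$. Hence $t_F$ is in the relative interior of $F$. Any $(k+1)$-face $H \supset F$ has another $k$-face $F'$, and $\ip{t_F}{t_{F'}}<0$. Thus $\ip{t_F}{\cdot}$ is negative on $H \setminus F$. The faces $H$ generate $P$ modulo $\lin F$, which proves (i).

The vector $s = \sum_F t_F$ is timelike and, by (i), the function $\ip{s}{\cdot}$ is negative on $P \setminus \{0\}$. Moving $s$ to the $x_0$-axis gives (ii). By (i), the vector $t_F$ lies in the face $P^\ast \cap F^\perp$ of $P^\ast$, and it is orthogonal to this face. This gives (iii). A face of dimension greater than $k$ contains two non-proportional null vectors, which gives (iv). Finally, let $F$ be any $k$-face containing $G$. The product is positive semidefinite on $t_F^\perp$ with radical $\R t_F$, and $t_F \notin \lin G$. So $\lin G$ is positive definite. The vector $t_F \in G^\perp$ lies in the projection of $F$ and is orthogonal to it, which gives (v).
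\end{proof}

By (v), the vertices of $P$ can be represented by unit spacelike vectors. We always do so.

The next statement is the uniqueness part of the Koebe--Andreev--Thurston theorem \cite{BS, Springborn}.

\begin{thm}\label{thm: koebe}
Every combinatorial equivalence between two $1$-scribed $3$-polytopes is induced by a M\"obius transformation.
\end{thm}

We also need Cauchy's rigidity theorem and the two lemmas in its proof. They are treated in \cite[Chapters 2 and 3]{Alexandrov}.

\begin{thm}[Cauchy]\label{thm: cauchy}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Consider two convex Euclidean polygons whose corresponding sides are equal. Mark each vertex at which the two angles differ with the sign of the difference. If any vertex is marked, then there are at least four changes of sign around the polygon.
\item If a non-empty set of edges of a $3$-polytope is marked with signs, then some endpoint of a marked edge has at most two changes of sign around it.
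\item A combinatorial equivalence between two convex Euclidean polytopes of dimension at least $3$ is induced by an isometry if this is so on every facet.
\end{enumerate}
\end{thm}

A \emph{deltatope} is a convex Euclidean polytope whose facets are regular simplices. A facet of an $m$-dimensional deltatope contains $m$ ridges. The unordered list of the dihedral angles at these ridges is called the \emph{signature} of the facet. We write $a^j$ for $j$ entries equal to $a$, and we put
\[
\alpha = \arccos \frac{1}{m}, \qquad \gamma = \arccos\Big(\frac{2}{m}-1\Big).
\]
Deltatopes were classified by Freudenthal and van der Waerden \cite{FW} for $m=3$ and by Blind \cite{Blind} for $m \geq 4$. For their angles, see \cite{Coxeter, Johnson}.

\begin{prop}\label{prop: deltatopes}
Up to similarity, the deltatopes of dimension $m \geq 3$ and their signatures are the following.
\begin{center}
\upshape
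\begin{tabular}{l|l|l}
$m$ & deltatope & signatures \\ \hline
any & simplex & $(\alpha^m)$ \\
any & bipyramid over a simplex & $(\alpha^{m-1}, 2\alpha)$ \\
any & cross-polytope & $(\gamma^m)$ \\
$3$, $4$ & icosahedron, $600$-cell & $(\eps^m)$ \\
$3$, $4$ & pentagonal, icosahedral bipyramid & $(\eps^{m-1}, \eps')$ \\
$3$ & triaugmented triangular prism & $(\gamma, \gamma, \sigma)$, $(\gamma, \gamma, \tau)$, $(\sigma,\sigma,\sigma)$ \\
$3$ & gyroelongated square bipyramid & $(\gamma, \gamma, 158.6^\circ)$, $(127.6^\circ, 127.6^\circ, 158.6^\circ)$ \\
$3$ & snub disphenoid & $(121.7^\circ, 121.7^\circ, 96.2^\circ)$, $(96.2^\circ, 121.7^\circ, 166.4^\circ)$
\end{tabular}
\end{center}
Decimal values are rounded. For $m=3$,
\[
\alpha \approx 70.5^\circ, \quad \gamma \approx 109.5^\circ, \quad \eps \approx 138.2^\circ, \quad \eps' \approx 74.8^\circ,
\]
\[
\sigma = 90^\circ + \gamma/2 \approx 144.7^\circ, \quad \tau = 60^\circ + \gamma \approx 169.5^\circ.
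\]
For $m=4$, we have $\alpha \approx 75.5^\circ$, $\gamma = 120^\circ$, $\eps \approx 164.5^\circ$ and $\eps' \approx 44.5^\circ$.
\end{prop}

The triaugmented triangular prism, which we denote by $T$, is a triangular prism with a pyramid on each square. The three apices have valency $4$ and the edges at them have angle $\gamma$. The other six vertices have valency $5$.

The numerical values are only needed to see that, for a fixed $m$, angles with different names are different. Consequently, a single signature determines the deltatope. Moreover, each deltatope in the first six rows has the following \emph{extension property}, as is seen from its symmetry group. Any bijection between the vertices of two of its facets that preserves the dihedral angles at the opposite ridges extends to a symmetry.

\section{Polytopes with tangent $k$-faces}\label{section: rigidity}

\subsection{Links}\label{subsection: links}

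Let $P$ be a $k$-scribed $d$-polytope with $1 \leq k \leq d-3$. From now on,
\[
m := d-k-1.
\]
By Lemma~\ref{lem: basic}, the facets and the ridges span Lorentzian subspaces. So each facet $\Phi$ has a spacelike outer unit normal $n_\Phi$, and each ridge $R = \Phi \cap \Psi$ has a hyperbolic \emph{dihedral angle} $\theta_R \in (0,\pi)$, given by $\cos \theta_R = -\ip{n_\Phi}{n_\Psi}$.

Let $F$ be a $k$-face and let $t = t_F$. The space $t^\perp/\R t$ is Euclidean. Hence so is its quotient $t^\perp/\lin F$, which we identify with the orthogonal complement $F^\perp/\R t$ of $\lin F/\R t$.

\begin{defn}\label{defn: link}
The \emph{link} $\Lambda_F$ is the image of $\{x \in P : \ip{t_F}{x} = -1\}$ in $\R^{d,1}/\lin F$.
\end{defn}

By Lemma~\ref{lem: basic}(i), the link is a bounded convex $m$-polytope whose faces correspond to the faces of $P$ containing $F$. It lies in an affine space over $t^\perp/\lin F$, so it is a Euclidean polytope. Rescaling $t_F$ changes it by a similarity.

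\begin{lem}\label{lem: link}
The facet of $\Lambda_F$ that corresponds to a facet $\Phi \supset F$ is isometric to the link of $F$ in $\Phi$, formed with the same vector $t_F$. The dihedral angle of $\Lambda_F$ that corresponds to a ridge $R \supset F$ equals $\theta_R$.
\end{lem}

\begin{proof}
The inclusion of $(t^\perp \cap \lin \Phi)/\lin F$ in $t^\perp/\lin F$ is isometric. This is the first claim. Since $n_\Phi \in F^\perp$, the function $\ip{n_\Phi}{\cdot}$ descends to an affine function on $\Lambda_F$. It is non-positive, it vanishes on the facet corresponding to $\Phi$ and its gradient is the class of $n_\Phi$ in $F^\perp/\R t$. So these classes are the outer unit normals of $\Lambda_F$, and the second claim follows.
\end{proof}

\subsection{Rigidity}\label{subsection: rigidity}

\begin{thm}\label{thm: rigidity}
Let $1 \leq k \leq d-2$. Every combinatorial equivalence between two $k$-scribed $d$-polytopes $P$ and $P'$ is induced by a unique M\"obius transformation.
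\end{thm}

A prime will denote the corresponding face of $P'$. The proof is by induction, and Lemma~\ref{lem: facetsangles} reduces the inductive step to a comparison of angles.

\begin{lem}\label{lem: facetsangles}
Let $1 \leq k \leq d-3$. Suppose that on every facet $\Phi$ the equivalence is induced by a congruence $g_\Phi : \Phi \to \Phi'$, and that $\theta_R = \theta_{R'}$ for every ridge $R$. Then the equivalence is induced by a M\"obius transformation.
\end{lem}

\begin{proof}
Extend $g_\Phi$ to a M\"obius transformation by $g_\Phi(n_\Phi) = n_{\Phi'}$. Let $R = \Phi \cap \Psi$ be a ridge. The maps $g_\Phi$ and $g_\Psi$ agree on the vertices of $R$ and hence on $\lin R$. Let $e \in \lin \Phi$ be the unit normal of $R$ that points into $\Phi$. Then
\[
n_\Psi = -\cos\theta_R \; n_\Phi - \sin\theta_R \; e .
\]
The same formula holds in $P'$, so $g_\Phi(n_\Psi) = n_{\Psi'}$. Symmetrically, $g_\Psi(n_\Phi) = n_{\Phi'}$. Because $R$, $n_\Phi$ and $n_\Psi$ span $\R^{d,1}$, we obtain $g_\Phi = g_\Psi$. Any two facets are joined by a sequence of adjacent facets, so all the maps $g_\Phi$ coincide.
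\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rigidity}]
The transformation is unique because it is prescribed on the vertices, which span $\R^{d,1}$. For the existence we use induction on $d$. The case $d=3$ is Theorem~\ref{thm: koebe}. Let $d \geq 4$. By Lemma~\ref{lem: basic}(iii), the case $k=d-2$ is equivalent to the case $k=1$. So we may assume that $k \leq d-3$.

The facets are $k$-scribed and $k \leq (d-1)-2$. By induction, the equivalence is induced on each facet by a congruence $g_\Phi$. Let $F$ be a $k$-face. The maps $g_\Phi$ with $\Phi \supset F$ agree on the vertices of $F$. Thus the vector $g_\Phi(t_F)$ does not depend on $\Phi$, and we choose it as $t_{F'}$. With this choice, Lemma~\ref{lem: link} shows that the equivalence $\Lambda_F \to \Lambda_{F'}$ is induced by an isometry on every facet.

Suppose that $k \leq d-4$. Then the links have dimension at least $3$, so they are isometric by Theorem~\ref{thm: cauchy}(iii). Every ridge contains a $k$-face. Hence $\theta_R = \theta_{R'}$ for all $R$.

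Suppose that $k=d-3$. Then $\Lambda_F$ and $\Lambda_{F'}$ are convex polygons whose corresponding sides are equal. Let $G$ be a $(k-1)$-face. The face figure $P/G$ is a $3$-polytope. Its vertices are the $k$-faces containing $G$ and its edges are the ridges containing $G$. Mark each edge $R$ such that $\theta_R \neq \theta_{R'}$ with the sign of $\theta_R - \theta_{R'}$. The signs around a vertex $F$ of $P/G$ are the signs obtained by comparing $\Lambda_F$ with $\Lambda_{F'}$. By Theorem~\ref{thm: cauchy}(i) and (ii), no edge is marked. Since $G$ is arbitrary, $\theta_R = \theta_{R'}$ for all $R$.

In both cases, Lemma~\ref{lem: facetsangles} completes the induction.
\end{proof}

The theorem fails for $k=0$, since the vertices of an inscribed simplicial polytope can be moved on the sphere. By polarity, it also fails for $k=d-1$.

\begin{cor}\label{cor: symmetry}
For $1 \leq k \leq d-2$, every $k$-scribable $d$-polytope has a $k$-scribed realisation in $\R^d$ in which all combinatorial automorphisms are Euclidean isometries.
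\end{cor}

\begin{proof}
By Theorem~\ref{thm: rigidity}, the automorphisms of a $k$-scribed realisation form a finite group of M\"obius transformations. Average the vector $s$ from the proof of Lemma~\ref{lem: basic}(ii) over this group and move the result to the $x_0$-axis.
\end{proof}

\section{Scribable simplicial and cubical polytopes}\label{section: classification}

\subsection{Polytopes glued along facets}\label{subsection: gluing}

The examples are obtained by the hyperbolic gluing of \cite{EKZ}. Let $P_1$ and $P_2$ be polytopes on opposite sides of a common facet $\Phi$ whose ridges meet $\Hyp^d$. Suppose that, at each ridge $R \subset \Phi$, the two dihedral angles have a sum of at most $\pi$. Then $P_1 \cup P_2$ lies in a convex wedge with edge $\lin R$, and this wedge meets $\lin \Phi$ in the half-space that is bounded by $R$ and contains $\Phi$. Therefore any segment from $P_1$ to $P_2$ crosses $\lin \Phi$ inside $\Phi$, and $P_1 \cup P_2$ is convex. Its facets are the remaining facets of $P_1$ and $P_2$, except that two of them merge wherever the sum equals $\pi$. In all our applications some facet does not merge, so the union is again a pointed cone. If $P_1$ and $P_2$ are $k$-scribed and all the sums are less than $\pi$, then the union is $k$-scribed.

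The regular simplex, cube and cross-polytope can be scaled so that they are $k$-scribed. By symmetry, their links are regular simplices in the first two cases and regular cross-polytopes in the third. So their dihedral angles are $\alpha$, $\alpha$ and $\gamma$, respectively.

Because $2\alpha < \pi$, two simplices can be glued to give a $k$-scribed bipyramid over a $(d-1)$-simplex. Likewise, any number $N \geq 1$ of cubes can be glued in succession along opposite facets. We call the resulting combinatorial type a \emph{row of cubes}. Its boundary complex is the boundary of $[0,N] \times [0,1]^{d-1}$, subdivided into unit cubes.

Next, take a regular $600$-cell in $\R^4$ whose edges touch the unit sphere, and let $r>1$ be its circumradius. Add the two points $(0,0,0,0,\pm h) \in \R^5$, where $r^{-2} + h^{-2} = 1$. The new edges are at distance $1$ from the origin. So the bipyramid over the $600$-cell is $1$-scribable.

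Finally, let $5 \leq d \leq 8$ and $k=d-4$. The Gosset polytope $k_{21}$ is an inscribed $d$-polytope whose facets are regular simplices and regular cross-polytopes \cite{Gosset}, \cite[Section 11.8]{Coxeter}. The figure of each $k$-face is a triangular prism, whose triangles correspond to simplices and whose quadrilaterals correspond to cross-polytopes. The $k$-faces are regular simplices of the same size, so the polytope can be scaled to be $k$-scribed. Each link is then a triangular prism with regular faces. Thus, the dihedral angle is $60^\circ$ between two cross-polytopes and $90^\circ$ between a cross-polytope and a simplex.

One half of the $k$-scribed $d$-dimensional cross-polytope is a $k$-scribed pyramid with dihedral angle $\gamma/2$ along its base. By Theorem~\ref{thm: rigidity}, its base is congruent to each cross-polytope facet of $k_{21}$. Glue such a pyramid to each of these facets. The angles at the ridges of $k_{21}$ become $\sigma$ and $\tau$, which are less than $\pi$. The result is a $(d-4)$-scribed simplicial polytope, which we call the \emph{capped Gosset polytope}. It has $26$, $54$, $182$ and $2400$ vertices for $d=5,6,7,8$, respectively. The link of any of the original $k$-faces is $T$.

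\subsection{Dihedral angles around a facet}\label{subsection: angles}

In Sections~\ref{subsection: angles} to \ref{subsection: cubical}, we assume that $1 \leq k \leq d-4$, so that $m \geq 3$, and that $P$ is a $k$-scribed $d$-polytope that is either simplicial or cubical.

\begin{lem}\label{lem: regularfacets}
Every link of $P$ is a deltatope. If $R = \Phi \cap \Psi$ is a ridge, then $\Psi$ and $n_\Psi$ are determined by $\Phi$, $n_\Phi$, $R$ and $\theta_R$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm: rigidity}, each facet is congruent to the regular $k$-scribed simplex or cube of dimension $d-1$. Its symmetries that fix a $k$-face $F$ pointwise permute the $m$ ridges through $F$ arbitrarily. So the link of $F$ in the facet is a regular simplex. By Lemma~\ref{lem: link}, $\Lambda_F$ is a deltatope.

The given data determine $n_\Psi$ and the half-hyperplane bounded by $\lin R$ that contains $\Psi$. By Theorem~\ref{thm: rigidity}, two candidates for $\Psi$ are related by an isometry that fixes the vertices of $R$ and preserves this half-hyperplane. Such an isometry is the identity.
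\end{proof}

A \emph{corner} of a simplicial facet is the set of all its $d$ ridges. A \emph{corner} of a cubical facet is the set of its $d-1$ ridges through one vertex. In both cases a corner consists of $n \geq m+1$ ridges, and any $m$ of them intersect in a $k$-face. By Lemmas~\ref{lem: link} and \ref{lem: regularfacets}, any $m$ of their angles form a signature.

\begin{lem}\label{lem: corners}
No link of $P$ is a gyroelongated square bipyramid or a snub disphenoid. The list of angles of any corner is one of
\[
(\alpha^n), \quad (\alpha^{n-1}, 2\alpha), \quad (\gamma^n), \quad (\eps^n), \quad (\eps^{n-1}, \eps'), \quad (\gamma^{n-1}, \sigma), \quad (\gamma^{n-1}, \tau), \quad (\sigma^n).
\]
\end{lem}

\begin{proof}
Suppose that $m=3$ and that the angle $166.4^\circ$ occurs in a corner. Then any two of the other $n-1 \geq 3$ angles are $96.2^\circ$ and $121.7^\circ$, which is impossible. Each of the remaining signatures in Proposition~\ref{prop: deltatopes} has at least $m-1$ equal entries. So a corner has at most two different angles, say $a$ and $b$. They do not both occur twice. For $m \geq 4$ this follows from the same observation, and for $m=3$ it follows because $(a,a,b)$ and $(a,b,b)$ are never both signatures. Hence the list is $(a^n)$ or $(a^{n-1},b)$. As $n-1 \geq m$, the list $(a^m)$ is a signature.

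In particular, neither $127.6^\circ$ nor $121.7^\circ$ occurs twice in a corner. The signature of every facet of every link is part of the list of some corner. So the last two deltatopes of Proposition~\ref{prop: deltatopes} are not links. The first six rows leave only the stated lists.
\end{proof}

\subsection{Simplicial polytopes}\label{subsection: simplicial}

\begin{thm}\label{thm: simplicial}
Let $1 \leq k \leq d-4$. A simplicial $d$-polytope is $k$-scribable if and only if it is combinatorially equivalent to one of the following.
\begin{enumerate}[label=(\roman*)]
\item The simplex, the bipyramid over a $(d-1)$-simplex or the cross-polytope.
\item The bipyramid over the $600$-cell, where $d=5$ and $k=1$.
\item The capped Gosset polytope, where $5 \leq d \leq 8$ and $k=d-4$.
\end{enumerate}
In each case, the $k$-scribed realisation is unique up to M\"obius transformations.
\end{thm}

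The proof needs three lemmas. The first shows that the angles of a single facet determine the polytope. The other two bound the dimension of the exceptional cases. For a vertex $v$ of a facet $\Phi$, let $\theta(\Phi,v)$ be the dihedral angle at the ridge of $\Phi$ opposite to $v$.

\begin{lem}\label{lem: propagation}
Let $P$ and $P'$ be $k$-scribed simplicial $d$-polytopes. If a facet of $P$ has the same list of angles as a facet of $P'$, then $P$ and $P'$ are congruent.
\end{lem}

\begin{proof}
Call $\Phi$ a \emph{shared} facet if it is a facet of both polytopes, with the same outer normal and with the same angle $\theta(\Phi,v)$ for each vertex $v$. Match the vertices of the two given facets according to their angles. By Theorem~\ref{thm: rigidity}, we can apply a M\"obius transformation to $P'$ so that they become a shared facet.

Let $\Phi$ be a shared facet and let $R$ be its ridge opposite to $v$. By Lemma~\ref{lem: regularfacets}, the adjacent facet $\Psi$ across $R$ and its outer normal are the same in both polytopes. So is the angle of $\Psi$ at $R$. Let $w$ be a vertex of $R$. Since $m \geq 3$, there is a $k$-face $F \subset R$ that does not contain $w$. The two links of $F$ each have a facet corresponding to $\Phi$, and these facets have equal angles at corresponding ridges. By Lemma~\ref{lem: corners} and the extension property, their identification extends to a similarity between the links. This similarity matches the facets corresponding to $\Psi$ and the vertices corresponding to $w$. Thus $\theta(\Psi,w)$ is the same in both polytopes. So $\Psi$ is shared. It follows that all facets are shared.
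\end{proof}

\begin{lem}\label{lem: five}
If every $(q-3)$-face of a simplicial $q$-polytope lies in exactly five facets, then $q \leq 4$.
\end{lem}

\begin{proof}
The hypothesis passes to face figures, so it suffices to exclude $q=5$. Let $f_j$ be the number of $j$-faces. Each edge figure is a simplicial $3$-polytope with all valencies equal to $5$, so it has $20$ facets. Counting incidences with facets gives $20f_1 = 10f_4$, $5f_2 = 10f_4$ and $2f_3 = 5f_4$. Then Euler's relation $f_0 - f_1 + f_2 - f_3 + f_4 = 2$ becomes $f_0 = 2$, which is absurd.
\end{proof}

\begin{lem}\label{lem: nine}
If $P$ is simplicial and some link $\Lambda_F$ is $T$, then $d \leq 8$.
\end{lem}

\begin{proof}
Here $m=3$ and $k=d-4$. Suppose that $d \geq 9$. If $d>9$, replace $P$ by $P/G$, where $G$ is a face of $F$ with $d-9$ vertices. By Lemma~\ref{lem: basic}(v), this is a $5$-scribed simplicial $9$-polytope, and it has a link of the same combinatorial type as $\Lambda_F$. So we may assume that $d=9$.

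Call a facet \emph{plain} if its angles are $(\sigma^9)$. Call it a \emph{cap} if its angles are $(\gamma^8,\sigma)$ or $(\gamma^8,\tau)$. The \emph{apex} of a cap is the vertex opposite to the ridge with angle $\sigma$ or $\tau$. By Lemma~\ref{lem: corners}, in any link of type $T$ the two triangles of the prism correspond to plain facets. The other triangles correspond to caps, and their $4$-valent vertices correspond to the apices.

Any two ridges of a plain facet or of a cap belong to a triple of its ridges in which $\sigma$ or $\tau$ occurs. Hence each $6$-face of such a facet contains a $5$-face whose link is $T$. In particular, the adjacent facets are again plain facets or caps. So all facets are of these two kinds, and every $6$-face appears as a vertex in a link of type $T$.

We now assign a new, Euclidean shape to each facet. A plain facet becomes the regular $8$-simplex with edge length $\sqrt{2}$. A cap becomes the convex hull of the origin and the standard basis of $\R^8$, with the apex at the origin. A ridge with angle $\gamma$ lies in two caps and contains their common apex, as is seen in $T$. A ridge with angle $\sigma$ or $\tau$ does not contain the apex of either of its facets. So the shapes agree on common ridges.

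At a $6$-face that corresponds to a $4$-valent vertex of $T$, four caps meet with right angles. At a $6$-face that corresponds to a $5$-valent vertex, one plain facet and four caps meet, and the sum of their angles is
\[
\arccos\frac{1}{8} + 4\arccos\frac{1}{\sqrt{8}} = \arccos\frac18 + 2\arccos\Big(-\frac34\Big) = 2\pi .
\]
Place one facet in $\R^8$ and continue across ridges, placing adjacent facets on opposite sides of their common ridge. All the angle sums are $2\pi$ and the $2$-skeleton of the dual polytope is simply connected. Therefore each facet receives a well-defined position. We obtain finitely many $8$-simplices in $\R^8$ such that each of their $7$-faces has a simplex on both sides. A generic line that meets their union has a last point in it, and this point is in the relative interior of a $7$-face. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: simplicial}]
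The listed polytopes were realised in Section~\ref{subsection: gluing}, and their realisations are unique by Theorem~\ref{thm: rigidity}. Conversely, let $P$ be a $k$-scribed simplicial $d$-polytope. We go through the lists in Lemma~\ref{lem: corners}, with $n=d$.

The lists $(\alpha^d)$, $(\alpha^{d-1},2\alpha)$ and $(\gamma^d)$ occur in the simplex, the bipyramid over a simplex and the cross-polytope, respectively. If one of them occurs in $P$, then Lemma~\ref{lem: propagation} gives case (i).

Suppose that $\sigma$ or $\tau$ occurs. Then $k=d-4$ and some link is $T$. By Lemma~\ref{lem: nine}, $d \leq 8$. Both $P$ and the capped Gosset polytope have a link $T$, so both have a facet with angles $(\sigma^d)$. Lemma~\ref{lem: propagation} gives case (iii).

Suppose that $\theta(\Phi,x) = \eps'$ for some facet $\Phi$ and vertex $x$. Let $\Psi$ be an adjacent facet that contains $x$, and choose a $k$-face of $\Phi \cap \Psi$ that does not contain $x$. Its link is a pentagonal or icosahedral bipyramid with an apex corresponding to $x$. So $\theta(\Psi,x) = \eps'$. Consequently, this holds for all facets containing $x$, and all ridges containing $x$ have angle $\eps$. In the deltatopes of Proposition~\ref{prop: deltatopes}, the intersection of two ridges of a facet that both have angle $\eps$ lies in five facets. Hence every $(d-3)$-face of $P$ containing $x$ lies in five facets. Lemma~\ref{lem: five}, applied to $P/x$, shows that $d-1 \leq 4$. Thus $d=5$ and $k=1$. The bipyramid over the $600$-cell has pentagonal bipyramids among its links, so it also has a facet with angles $(\eps^4,\eps')$. Lemma~\ref{lem: propagation} gives case (ii).

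In the remaining case, all facets have the angles $(\eps^d)$. Then every $(d-3)$-face lies in five facets. Since $d \geq 5$, this contradicts Lemma~\ref{lem: five}.
\end{proof}

By Lemma~\ref{lem: basic}(iii), the theorem has the following dual form.

\begin{cor}\label{cor: simple}
Let $3 \leq k \leq d-2$. The $k$-scribable simple $d$-polytopes are the simplex, the prism over a simplex and the cube, together with the following polytopes when $k=3$: the prism over the $120$-cell for $d=5$, and the dual of the capped Gosset polytope for $5 \leq d \leq 8$.
\end{cor}

\subsection{Cubical polytopes}\label{subsection: cubical}

\begin{thm}\label{thm: cubical}
Let $1 \leq k \leq d-4$. A cubical $d$-polytope is $k$-scribable if and only if it is a row of cubes.
\end{thm}

A \emph{belt} of a cubical polytope is a sequence of adjacent facets that enters and leaves each facet through opposite ridges. Every pair of opposite ridges of a facet determines a belt, and the belt closes up because there are finitely many facets. Lemma~\ref{lem: belt} shows that this requires a small angle.

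\begin{lem}\label{lem: belt}
If $P$ is cubical, then every belt crosses a ridge whose dihedral angle is less than $\gamma$.
\end{lem}

\begin{proof}
Each facet is congruent to the cube $[-m^{-1/2}, m^{-1/2}]^{d-1}$. The segment that joins the centres of two opposite ridges is perpendicular to both. Its hyperbolic length is $2\rho$, where $\tanh \rho = m^{-1/2}$. The centre of a ridge is given by the sum of its vertices, so it is the same for both of its facets. Thus, along a belt these segments form a closed polygon in $\Hyp^d$ whose angles are the dihedral angles of the crossed ridges.

Let $c$ be a vertex of this polygon, with $\ip{c}{c} = -1$. Let $u_-$ and $u_+$ be the unit tangent vectors at $c$ that point along the preceding and the following segment, so that $\ip{u_-}{u_+} = \cos\theta$. The half-spaces ahead of the perpendicular bisectors of these two segments are $\{x \in \Hyp^d : \ip{e_\pm}{x} \geq 0\}$, where
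\[
e_\pm = \pm(\sinh\rho \; c + \cosh\rho \; u_\pm).
\]
If $\theta \geq \gamma$, then
\[
\ip{e_-}{e_+} = \sinh^2\rho - \cosh^2\rho \, \cos\theta = \frac{1-m\cos\theta}{m-1} \geq 1 ,
\]
so the two half-spaces are nested. The point $c$ lies in the first but not in the second. Hence the second is strictly contained in the first. This cannot happen at every vertex of a closed polygon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cubical}]
Rows of cubes were realised in Section~\ref{subsection: gluing}. Conversely, let $P$ be $k$-scribed and cubical.

Suppose that a ridge $S$ of a facet $\Phi$ has angle $\eps'$. By Lemma~\ref{lem: corners}, all ridges of $\Phi$ adjacent to $S$ have angle $\eps$. Let $R = \Phi \cap \Psi$ be one of them. The link of a $k$-face in $R \cap S$ is a pentagonal or icosahedral bipyramid, and the angles around $R \cap S$ are $\eps, \eps', \eps, \eps'$ in cyclic order. So $\Psi$ also has a ridge with angle $\eps'$ that is adjacent to $R$. This ridge is adjacent to the ridge of $\Psi$ opposite to $R$ as well. Repeating the argument, we find a belt that only crosses ridges with angle $\eps > \gamma$. This contradicts Lemma~\ref{lem: belt}. So $\eps'$ does not occur.

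The only other angle in Lemma~\ref{lem: corners} that is less than $\gamma$ is $\alpha$. By Lemma~\ref{lem: belt}, it occurs. A corner that contains $\alpha$ or $2\alpha$ contains no other values. By connectivity, every dihedral angle of $P$ is $\alpha$ or $2\alpha$. Moreover, two ridges of one facet with angle $2\alpha$ do not belong to a common corner, so they are opposite.

Each facet $\Phi$ of $P$ is a facet of a unique $k$-scribed $d$-cube $C_\Phi$ on the same side as $P$. For any of these cubes $C$, call a facet of $C$ \emph{outer} if it is a facet $\Phi$ of $P$ with $C_\Phi = C$, and \emph{inner} otherwise. Let $\Phi$ be an outer facet and let $\Psi$ be an adjacent facet of $C$. The dihedral angle of $C$ is $\alpha$, so Lemma~\ref{lem: regularfacets} gives two possibilities. If $P$ has angle $\alpha$ at $\Phi \cap \Psi$, then $\Psi$ is outer. If $P$ has angle $2\alpha$ there, then the next facet of $P$ is an outer facet of the mirror image of $C$ in $\Psi$, and $\Psi$ is inner in both cubes.

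Therefore any two inner facets that are adjacent to an outer facet $\Phi$ are opposite. Only one other facet of $C$ is not adjacent to $\Phi$, so $C$ has a pair of opposite outer facets. These are adjacent to all the remaining facets. It follows that $C$ has at most two inner facets, and that they are opposite if there are two. Since the facets of $P$ are connected by ridges, all the cubes $C_\Phi$ arise from one of them by successive reflections in inner facets. So they are arranged consecutively along one geodesic of $\Hyp^d$, which is perpendicular to all inner facets. There are finitely many of them and their outer facets are the facets of $P$. Thus $P$ is a row of cubes.
\end{proof}

\subsection{Tangent faces of small codimension}\label{subsection: infinite}

For $k=d-3$ the links of a simplicial polytope are equilateral polygons, whose angles are no longer restricted to a finite set. This marks the end of the range in which there is a finite list. The chains of cross-polytopes in the next proof are those of \cite{EKZ} for $d=4$ and of \cite{PZ} in higher dimensions.

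\begin{cor}\label{cor: finite}
Let $d \geq 4$ and $0 \leq k \leq d-1$. There are finitely many combinatorial types of $k$-scribable simplicial $d$-polytopes if and only if $1 \leq k \leq d-4$.
\end{cor}

\begin{proof}
For $1 \leq k \leq d-4$, the finiteness follows from Theorem~\ref{thm: simplicial}. For $k=0$, take convex hulls of generic points on the sphere. For $k = d-2$ and $k=d-1$, all stacked polytopes are $k$-scribable \cite{CP}.

Let $k=d-3$. The dihedral angles of the $k$-scribed simplex and cross-polytope are $60^\circ$ and $90^\circ$. Glue $N$ cross-polytopes in succession along opposite facets. The union is convex. At each ridge $R$ of a gluing facet the angle is $180^\circ$, so two simplices merge into a facet $B_R$. Label the facets of a cross-polytope by sign vectors, so that the gluing facets have $0$ and $d$ minus signs. The merged simplices have $1$ or $d-1$ minus signs. Since $d \geq 4$, no two of the facets $B_R$ have a common ridge, and the angle at each ridge of $B_R$ is $90^\circ$.

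Three $k$-scribed $d$-simplices, glued in a fan around $R$, form a convex polytope with the facet $B_R$ and with angle $60^\circ$ at each ridge of $B_R$. Glue such a fan to every $B_R$. The new angles at these ridges are $150^\circ$. The result is convex, and each of its facets is a facet of one of the simplices or cross-polytopes. So it is a $k$-scribed simplicial polytope, and its number of facets tends to infinity with $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.

\bibitem{Blind} R. Blind, Konvexe Polytope mit kongruenten regul\"aren $(n-1)$-Seiten im $\R^n$ $(n \geq 4)$, \emph{Comment. Math. Helv.} 54 (1979), 304--308.

\bibitem{BS} G. R. Brightwell and E. R. Scheinerman, Representations of planar graphs, \emph{SIAM J. Discrete Math.} 6 (1993), 214--229.

\bibitem{CP} H. Chen and A. Padrol, Scribability problems for polytopes, \emph{European J. Combin.} 64 (2017), 1--26.

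\bibitem{Coxeter} H. S. M. Coxeter, \emph{Regular Polytopes}, third edition, Dover, 1973.

\bibitem{EKZ} D. Eppstein, G. Kuperberg and G. M. Ziegler, Fat $4$-polytopes and fatter $3$-spheres, in: \emph{Discrete Geometry} (A. Bezdek, ed.), Marcel Dekker, 2003, 239--265.

\bibitem{FW} H. Freudenthal and B. L. van der Waerden, Over een bewering van Euclides, \emph{Simon Stevin} 25 (1947), 115--121.

\bibitem{Gosset} T. Gosset, On the regular and semi-regular figures in space of $n$ dimensions, \emph{Messenger of Math.} 29 (1900), 43--48.

\bibitem{HRS} C. D. Hodgson, I. Rivin and W. D. Smith, A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere, \emph{Bull. Amer. Math. Soc.} 27 (1992), 246--251.

\bibitem{Johnson} N. W. Johnson, Convex polyhedra with regular faces, \emph{Canad. J. Math.} 18 (1966), 169--200.

\bibitem{PZ} A. Paffenholz and G. M. Ziegler, The $E_t$-construction for lattices, spheres and polytopes, \emph{Discrete Comput. Geom.} 32 (2004), 601--621.

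\bibitem{RR} J. L. Ram\'irez Alfons\'in and I. Rasskin, A polytopal generalization of Apollonian packings and Descartes' theorem, arXiv:2107.09432.

\bibitem{Rivin} I. Rivin, Intrinsic geometry of convex ideal polyhedra in hyperbolic $3$-space, in: \emph{Analysis, Algebra, and Computers in Mathematical Research}, Marcel Dekker, 1994, 275--291.

\bibitem{Schulte} E. Schulte, Analogues of Steinitz's theorem about non-inscribable polytopes, in: \emph{Intuitive Geometry (Si\'ofok, 1985)}, North-Holland, 1987, 503--516.

\bibitem{Springborn} B. A. Springborn, A unique representation of polyhedral types. Centering via M\"obius transformations, \emph{Math. Z.} 249 (2005), 513--517.

\bibitem{Steiner} J. Steiner, \emph{Systematische Entwickelung der Abh\"angigkeit geometrischer Gestalten von einander}, Fincke, Berlin, 1832.

\bibitem{Steinitz} E. Steinitz, \"Uber isoperimetrische Probleme bei konvexen Polyedern, \emph{J. Reine Angew. Math.} 159 (1928), 133--143.

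\end{thebibliography}

\end{document}
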